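# Full spark Gabor frames by counting roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malikiosis proved that, for every $N$ and almost every $z\in\mathbb C^N$, any $N$ of the $N^2$ time-frequency shifts of $z$ are linearly independent. We give a short elementary proof that expands no determinant and uses no complex analysis. It rests on the fact that a polynomial of degree $d$ has at most $d$ roots. The same argument shows that the integer vector $(2^{n^2})_{0\le n<N}$ has this property in every dimension.

## 1. Introduction

Let $N\ge1$, $\omega=e^{2\pi i/N}$ and $\mathbb Z_N=\mathbb Z/N\mathbb Z$. The time-frequency shifts of $z\in\mathbb C^N$ are the vectors $\pi(k,\ell)z$ given by

$$
(\pi(k,\ell)z)_m=\omega^{\ell m}z_{m-k},\qquad k,\ell,m\in\mathbb Z_N .
$$

Call $z$ a *full spark window* if, for every $\Lambda\subseteq\mathbb Z_N^2$ with $|\Lambda|=N$, the vectors $\pi(k,\ell)z$ with $(k,\ell)\in\Lambda$ form a basis of $\mathbb C^N$. One also says that the Gabor frame of $z$ is in *general linear position*.

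**Theorem 1** (Malikiosis [M]). *For every $N\ge1$, full spark windows exist in $\mathbb C^N$. The vectors that are not full spark windows form a set of Lebesgue measure zero.*

Throughout, we write

$$
g(t)=(1,t,t^4,t^9,\dots,t^{(N-1)^2}).
$$

### Previous results

Lawrence, Pfander and Walnut [LPW] proved Theorem 1 for prime $N$, using Chebotarev's theorem on minors of the Fourier matrix.

Malikiosis [M] proved it for all $N$. He expands each Gabor determinant, singles out a monomial, and shows by an extremal argument over permutations that this monomial cannot cancel. He also shows that $g(\xi)$ is a full spark window if $\xi$ is transcendental or has degree greater than $N(N-1)^2$ over $\mathbb Q(\omega)$. The recent explicit constructions of Li [L] build on this criterion.

Abreu, Balazs, Holighaus, Luef and Speckbacher [ABHLS] found an analytic approach through the zeros of theta functions. They show that the sampled and periodized Gaussian is a full spark window when $N$ is odd. For even $N$, they determine which $N$-element sets of its shifts are dependent.

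### What is new

The main contribution is the proof of Theorem 1 in Section 2. It treats all $N$ at once and uses no result from the papers above. Section 3 compares it with the earlier proofs.

The argument also gives explicit windows with no condition on the degree of $\xi$. I have not found the algebraic case of the following statement in the literature.

**Theorem 2.** *Let $\xi$ be a nonzero complex number such that $1/\xi$ is not an algebraic integer. Then $g(\xi)$ is a full spark window for every $N\ge 1$.*

Taking $\xi=2$ gives the integer window $(1,2,16,512,\dots)$. Taking $\xi=(3+4i)/5$ gives a window whose entries lie in $\mathbb Q(i)$ and have modulus one. Theorem 2 is proved in Section 4 and is not needed for Theorem 1.

## 2. Proof of Theorem 1

For $\Lambda\subseteq\mathbb Z_N^2$ with $|\Lambda|=N$, let $A_\Lambda(z)$ be the square matrix with rows $\pi(k,\ell)z$, $(k,\ell)\in\Lambda$. There are finitely many $\Lambda$, and the zero set of a nonzero polynomial has measure zero. So it suffices to show that each $\det A_\Lambda(z)$ is a nonzero polynomial in $z$. We do this by showing that $A_\Lambda(g(t))$ is invertible over $\mathbb C(t)$.

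Suppose instead that it has a nonzero kernel vector $f=(f_0,\dots,f_{N-1})$. After clearing denominators and common powers of $t$, we may assume that all $f_m$ lie in $\mathbb C[t]$ and that $f_r(0)\ne0$ for some $r$. Extend $f_m$ periodically to all $m\in\mathbb Z$. Let $v_m\ge0$ be the order of vanishing of $f_m$ at $t=0$, with $v_m=\infty$ if $f_m=0$. Thus $v_r=0$.

Represent the time shifts by the integers $k$ with $r-N<k\le r$, and put

$$
P_k(x)=\sum_{m=k}^{k+N-1} f_m\,t^{(m-k)^2}x^{m-k}.
$$

The equation $A_\Lambda(g(t))f=0$ says that $P_k(\omega^\ell)=0$ for all $(k,\ell)\in\Lambda$. The term of $P_k$ with index $m$ has order

$$
w_k(m)=v_m+(m-k)^2
$$

in $t$. Let $a_k$ and $b_k$ be the least and the greatest $m\in\{k,\dots,k+N-1\}$ at which $w_k(m)$ is minimal.

**Step 1: $k\le a_k\le b_k\le r$.** The index $r$ occurs in the sum, and every $m>r$ has $w_k(m)>(r-k)^2=w_k(r)$.

**Step 2: at most $b_k-a_k$ points of $\Lambda$ have first coordinate $k$.** The coefficient of the lowest power of $t$ in $P_k$ is $x^{a_k-k}$ times a nonzero complex polynomial of degree $b_k-a_k$. That polynomial vanishes at $\omega^\ell$ whenever $(k,\ell)\in\Lambda$.

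**Step 3: $b_k\le a_{k+1}$ for $r-N<k<r$.** Write $a=a_{k+1}$ and $b=b_k$, and suppose that $a<b$. By Step 1, both indices lie in $[k+1,r]$, so both occur in the sums $P_k$ and $P_{k+1}$. Minimality gives

$$
w_k(b)\le w_k(a),\qquad w_{k+1}(a)\le w_{k+1}(b).
$$

When we add these inequalities, the finite numbers $v_a$ and $v_b$ cancel, leaving $2(b-k)-1\le2(a-k)-1$. This contradicts $a<b$.

By Steps 1 and 3, the intervals $[a_k,b_k]$ lie in $[r-N+1,\,r]$ and have disjoint interiors. Step 2 therefore gives

$$
N=|\Lambda|\le\sum_{k=r-N+1}^{r}(b_k-a_k)\le N-1,
$$

a contradiction. ∎

## 3. Comparison and credit

The proof in [M] studies the determinant, so it must compare all ways of distributing the $N$ coordinates among the time shifts. The proof above studies a kernel vector. This lets it treat one time shift at a time and compare only neighbouring shifts. The table shows what happens to each part of the original argument.

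| In [M] | Here |
|---|---|
| Expansion of the determinant over ordered partitions, and construction of the consecutive index monomial | Not needed |
| Evaluation of that monomial's coefficient as a product of Vandermonde determinants | The bound on the number of roots of a polynomial (Step 2) |
| A translation lemma, and a cyclic rotation of $\Lambda$ that secures $N$ partial-sum inequalities | Choose any $r$ with $f_r(0)\neq0$ |
| Minimization of a second moment over all permutations, with an analysis of wrapped indices and the equality case of the rearrangement inequality | One comparison (Step 1) and the sum of two inequalities (Step 3) |

The approach of [ABHLS] also counts zeros, but they are zeros of a quasi-periodic entire function built from an infinite Gaussian series. It needs complex analysis both to count those zeros and to obtain a constraint on their sum. This would remain so for a variant adapted to even $N$. Here all sums are finite, only roots of polynomials are counted, and the parity of $N$ plays no role. The proof that $A_\Lambda(g(t))$ is invertible works unchanged over any field containing a primitive $N$th root of unity.

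Several ideas are borrowed.

- The reduction to the nonvanishing of finitely many polynomials is from [LPW].
- The curve $g(t)$ and the use of the convexity of $n^2$ are from [M]. Step 3 is the standard exchange argument, which is the two-term case of the rearrangement inequality.
- Viewing full spark as a bound on the number of zeros of a short-time Fourier transform appears in [KPR] and is used in [ABHLS].
- Step 2 is the basic idea of the Newton polygon. The interval $[a_k-k,\,b_k-k]$ is the projection of the horizontal edge, possibly a single point, of the Newton polygon of $P_k$.

## 4. Proof of Theorem 2

By Section 2, $\det A_\Lambda(g(t))$ is a nonzero polynomial in $t$. Its coefficients lie in $\mathbb Q(\omega)$, so it does not vanish at a transcendental $\xi$.

Now let $\xi$ be algebraic, and put $K=\mathbb Q(\omega,\xi)$. We use one standard fact [N, Chapter I, §11]: an element of a number field is an algebraic integer if and only if its $\mathfrak p$-adic valuation is nonnegative for every nonzero prime ideal $\mathfrak p$ of the ring of integers.

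By hypothesis, one of these valuations $v$ on $K$ has $v(\xi)>0$. Rescale it so that $v(\xi)=1$. Let $R=\{y\in K:v(y)\ge0\}$, and let a bar denote reduction modulo the maximal ideal $\{y:v(y)>0\}$.

Suppose that $A_\Lambda(g(\xi))$ is singular for some $\Lambda$ with $|\Lambda|=N$. Take a nonzero kernel vector $f\in K^N$, divide it by a coordinate $f_r$ of least valuation, and extend it periodically. Then $v_m:=v(f_m)\ge0$ for all $m$, and $v_r=0$.

Define $P_k$, $w_k$, $a_k$ and $b_k$ as in Section 2, with $\xi$ in place of $t$. Now $w_k(m)$ is the valuation of the coefficient of $x^{m-k}$ in $P_k$. Steps 1 and 3 hold word for word, since they do not require the $v_m$ to be integers.

It remains to prove Step 2. Distinct roots of unity may have the same reduction, so we count with multiplicity, in the spirit of Frenkel's proof of Chebotarev's theorem [F].

Fix $k$, and divide $P_k$ by a coefficient of least valuation. This gives $Q\in R[x]$ with

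$$
\overline Q=x^{a_k-k}\,q(x),\qquad q\neq0,\quad \deg q=b_k-a_k .
$$

Roots of unity are units of $R$. Hence the monic polynomial

$$
H(x)=\prod_{\ell:\,(k,\ell)\in\Lambda}(x-\omega^\ell)
$$

lies in $R[x]$ and satisfies $\overline H(0)\ne0$. Its roots are distinct in $K$ and are roots of $Q$, so $H$ divides $Q$ in $K[x]$. Since $H$ is monic, the quotient lies in $R[x]$. Thus $\overline H$ divides $\overline Q$, and being coprime to $x$, it divides $q$. Therefore

$$
|\{\ell:(k,\ell)\in\Lambda\}|=\deg\overline H\le b_k-a_k .
$$

This is Step 2. Summing over $k$ gives the contradiction $N\le N-1$ as before. ∎
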